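# Embedded eigenvalues from a hitting time: a short proof of Shipman's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shipman proved that a local defect in a periodic combinatorial or quantum graph can create an eigenvalue embedded in the continuous spectrum whose eigenfunction decays exponentially and has unbounded support. We give a short proof, valid in every dimension. The eigenfunction is written down as the generating function of a random-walk hitting time, which makes its decay and its support evident. The continuum comes from states that vanish on the defect, so no perturbation theory is needed.

## 1. Results and background

Fix $n\ge1$ and put $d=2n+1$. Let $G$ be the $d$-regular nearest-neighbour graph on $\mathbb Z^n\times\{0,1\}$, and let $N$ be its adjacency operator:
$$(Nf)(v)=\sum_{w\sim v}f(w).$$
We write vertices as $(g,s)$ and put $|g|=\sum_i|g_i|$. Let $e_0$ be the edge joining $o=(0,0)$ to $o'=(0,1)$. A function has *parity* $\varepsilon=\pm1$ if the reflection exchanging the two layers multiplies it by $\varepsilon$.

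Giving every edge length $1$ turns $G$ into a metric graph $\Gamma$. The *flux* of a function at a vertex is the sum of its outgoing derivatives. For $q\in\mathbb R$, let
$$H_q=-\frac{d^2}{dx^2}+q\,\mathbf 1_{e_0}$$
act on the functions in $\bigoplus_e H^2(e)$ that are continuous and have zero flux at every vertex. This is the standard self-adjoint realization [BK]. The operator $H_0$ is periodic.

**Theorem A (quantum graphs).**

1. *Let $\mu>0$ satisfy $\frac{2n-1}{2n+1}<|\cos\mu|<1$. Put*
$$\varepsilon=-\operatorname{sgn}\cos\mu,\qquad r=\frac{2n}{d\cos\mu-\varepsilon},\qquad\text{so that}\quad |r|=\frac{2n}{d|\cos\mu|+1}<1 .$$
*For infinitely many $q\in\mathbb R$, the operator $H_q$ has an eigenfunction $u$ with eigenvalue $\mu^2$ and parity $\varepsilon$. It vanishes at no vertex, and $|u|\le C|r|^{|g|}$ on the edges at $(g,s)$.*
2. *For every $q\in\mathbb R$, the absolutely continuous spectrum of $H_q$ contains $[0,\infty)$. In particular, the eigenvalues in part 1 are embedded.*

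**Theorem B (combinatorial graphs).** *Let $E$ be real with $2n-1<|E|<2n+1$. For some $q\in\mathbb R$, the operator $N+q\mathbf 1_{\{o,o'\}}$ has an exponentially decaying, nowhere vanishing eigenfunction with eigenvalue $E$. Its absolutely continuous spectrum contains $[-d,d]$.*

### Previous work

Kuchment and Vainberg [KV] showed that, when the Fermi surface is irreducible, eigenfunctions for embedded eigenvalues of locally perturbed periodic graphs have compact support. Shipman [S] showed that unbounded support does occur for coupled layers.

His main quantum-graph result, [S, Theorem 3], is the existence assertion of Theorem A for $n=2$. His proof covers both parities and the energies with $3/5<|\cos\mu|<1$, which is exactly our range. His combinatorial result, [S, Corollary 2], follows from Theorem B. He derives it from an abstract coupling statement, [S, Theorem 1]. We do not need that statement, but we prove it in Section 5.

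Related discrete constructions appear in [AIM, §5] and [SS, §4.3]. The papers [S2, FLS] prove reducibility of the Fermi surface for wider classes of quantum graphs, using reduction to vertex values followed by the Floquet transform.

The closest later construction I know is that of Cherednichenko and Shipman [CS], for bilayer graphs with vertex defects. They split by parity, reduce to the vertices, and solve a Birman–Schwinger problem for the resolvent in a spectral gap. They preserve the continuum by a stability theorem for self-adjoint extensions.

### What is new

The contribution is the proof. It replaces the steps of [S, §3] as follows.

| Task | In [S] | Here |
|---|---|---|
| Construct the state | Floquet transform, a $5\times5$ system, Cramer's rule, integration over the torus | One series, interpolated by sines |
| Prove exponential decay | Analytic continuation off the torus | A walk from $g$ needs at least $\lvert g\rvert$ steps to reach $0$ |
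| Prove unbounded support | Poles on the complex Floquet surface | The terms of the series have one sign |
| Prove embeddedness | Band structures of two decorated graphs, and stability of the spectrum | Odd states vanish on the defect |

Reduction to the vertices, as in the later papers, removes the $5\times5$ system. It still leaves a lattice resolvent to analyse and a stability theorem to invoke. The proof below removes both. It also gives all dimensions, an explicit decay rate, nonvanishing at every vertex, and embedding in the absolutely continuous spectrum of the perturbed operator.

The model and the use of layer parity are Shipman's. Hitting-time generating functions are classical normalized Green functions [W]. Sine interpolation on equilateral graphs is also classical [vB, C], and its operator form in Section 3 is suggested by Pankrashkin's work [P]. No result from these papers is assumed.

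## 2. The eigenfunction: proof of Theorem A(1)

**Step 1: the vertices.** Start a simple random walk on $\mathbb Z^n$ at $g$. Let $T\in\{0,1,\dots,\infty\}$ be the first time it is at $0$. For real $r$ with $0<|r|<1$, put
$$\varphi(g)=\sum_{k=0}^\infty \mathbb P_g(T=k)\,r^k .$$
Then $\varphi(0)=1$, and conditioning on the first step gives
$$\varphi(g)=\frac r{2n}\sum_{h\sim g}\varphi(h)\qquad(g\ne0).$$
Only $k=|g|,|g|+2,\dots$ contribute to the series, so its nonzero terms all have the same sign. The term $k=|g|$ is nonzero, and the probabilities sum to at most $1$. Hence
$$0<|\varphi(g)|\le |r|^{|g|}.\tag{1}$$
Set $f(g,s)=\varepsilon^s\varphi(g)$. The neighbour in the other layer contributes $\varepsilon f$ to $Nf$, so
$$Nf=\Big(\frac{2n}r+\varepsilon\Big)f\qquad\text{at all vertices except }o,o'.\tag{2}$$
For the $r$ of Theorem A, the factor in parentheses is $d\cos\mu$.

**Step 2: the ordinary edges.** On the edge from $v$ to $w$, at distance $x$ from $v$, put
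$$(J_\mu f)(x)=\sin\big((1-x)\mu\big)f(v)+\sin(x\mu)f(w).\tag{3}$$
This does not depend on the orientation of the edge. Evaluating and differentiating at $x=0$ shows that
$$J_\mu f\ \text{ has vertex values }\ (\sin\mu)f\ \text{ and fluxes }\ (N-d\cos\mu)\,\mu f.\tag{4}$$

Define $u=J_\mu f/\sin\mu$ on all edges except $e_0$. On these edges $-u''=\mu^2u$, and $u$ has parity $\varepsilon$ and vertex values $f$. By (2) and (4), its flux vanishes at every vertex other than $o,o'$. By (1), the functions $u,u',u''$ are $O(|r|^{|g|})$ on the edges at $(g,s)$.

**Step 3: the defective edge.** Let $b\in\mathbb R$ be the sum of the outgoing derivatives of $u$ at $o$ along the edges other than $e_0$. Parametrize $e_0$ by $y\in[-\frac12,\frac12]$, with $o$ at $y=\frac12$. On $e_0$, put
$$u(y)=\frac{\cos\nu y}{\cos(\nu/2)}\quad\text{if }\varepsilon=1,\qquad\quad u(y)=\frac{\sin\nu y}{\sin(\nu/2)}\quad\text{if }\varepsilon=-1 .$$
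Now $u$ is continuous on $\Gamma$ and has parity $\varepsilon$. Its flux at $o$ is $b-u'(\frac12)$, which vanishes when
$$-\nu\tan\frac\nu2=b\quad(\varepsilon=1),\qquad\quad \nu\cot\frac\nu2=b\quad(\varepsilon=-1).\tag{5}$$
Each left-hand side runs from $+\infty$ to $-\infty$ between consecutive positive poles. So (5) has infinitely many solutions $\nu>0$.

For any such $\nu$, the flux at $o'$ also vanishes, by parity. Take $q=\mu^2-\nu^2$, so that $-u''+qu=\mu^2u$ on $e_0$. Then $u$ lies in the domain of $H_q$, and $H_qu=\mu^2u$. By (1), $u$ vanishes at no vertex. ∎

## 3. The continuum: proof of Theorem A(2)

Let
$$\mathcal O=\{f\in\ell^2(G): f(-g,s)=-f(g,s)\}.$$
This closed subspace is invariant under $N$, and its members vanish at $o$ and $o'$.

Split $\mathcal O$ by layer parity and take Fourier series in $g$. Then $N|_{\mathcal O}$ becomes multiplication by $2\sum_i\cos k_i\pm1$ on two copies of the odd functions in $L^2(\mathbb T^n)$. These multipliers are even and have finitely many critical points, and the union of their ranges is $[-d,d]$. Therefore
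$$N|_{\mathcal O}\ \text{ is purely absolutely continuous, with spectrum }[-d,d].\tag{6}$$

We now use (3) with an operator in place of $\mu$. Fix an integer $\ell\ge0$. Let $m:[-d,d]\to[\ell\pi,(\ell+1)\pi]$ be the inverse of $\mu\mapsto d\cos\mu$, and put $M=m(N|_{\mathcal O})$. Thus $d\cos M=N$ on $\mathcal O$.

By (6), the spectrum of $M^2$ is $I_\ell=[\ell^2\pi^2,(\ell+1)^2\pi^2]$. It is purely absolutely continuous, because the smooth map $t\mapsto d\cos\sqrt t$ takes null sets to null sets.

For $f\in\mathcal O$, define on the edge from $v$ to $w$
$$(Jf)(x)=\big[\sin((1-x)M)f\big](v)+\big[\sin(xM)f\big](w).$$
Each vertex lies on $d$ edges, so $\|(Jf)^{(j)}\|_{L^2}^2\le4d\,\|M\|^{2j}\|f\|^2$ for $j=0,1,2$.

Exactly as in (4), $Jf$ has vertex values $(\sin M)f$ and fluxes $(N-d\cos M)Mf=0$. So $Jf$ lies in the domain of $H_q$. Since $M$ has no eigenvalues, $\sin M$ is injective, and hence so is $J$.

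Every member of $\mathcal O$ vanishes at both ends of $e_0$, so $Jf$ vanishes on all of $e_0$. Consequently, whatever $q$ is,
$$H_qJf=-(Jf)''=JM^2f .$$
Thus the bounded operator $J$ intertwines the resolvents of $H_q$ and $M^2$, and therefore their spectral projections:
$$\mathbf 1_B(H_q)\,J=J\,\mathbf 1_B(M^2)\qquad\text{for every Borel set }B\subset\mathbb R.$$

If $B$ is null, the right side is zero. So the range of $J$ lies in the absolutely continuous subspace of $H_q$. If $B$ is open and meets $I_\ell$, the right side is nonzero, so $B$ meets $\sigma_{\rm ac}(H_q)$. Hence $I_\ell\subset\sigma_{\rm ac}(H_q)$ for every $\ell\ge0$. ∎

## 4. Proof of Theorem B

In Step 1, take $\varepsilon=-\operatorname{sgn}E$ and $r=2n/(E-\varepsilon)$, so that $0<|r|<1$. By (2), $Nf=Ef$ away from $o,o'$.

Put $q=E-(Nf)(o)$. Since $f(o)=1$, the equation $(N+q\mathbf 1_{\{o,o'\}})f=Ef$ holds at $o$, and by parity it holds at $o'$. Decay and nonvanishing are given by (1). The perturbation annihilates $\mathcal O$, so (6) gives the claim about the spectrum. ∎

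## 5. The abstract coupling statement

For completeness we prove [S, Theorem 1]. The argument is Shipman's linear algebra, written with a single projection.

Let $A$ be a periodic self-adjoint operator on a combinatorial or metric graph, and let $V$ be a compactly supported self-adjoint perturbation. For real $\theta,\phi,\lambda_0$, put
$$p=\big(\cos\tfrac\theta2,\ e^{-i\phi}\sin\tfrac\theta2\big)^{t},\qquad P=pp^*,\qquad Q=I-P .$$
Shipman's coupled operator and its two perturbations are
$$\mathcal A=I\otimes A+\lambda_0(P-Q)\otimes I,\qquad \mathcal V_1=I\otimes V,\qquad \mathcal V_2=P\otimes V .$$
In [S], stability of the continuous spectrum $\sigma_c$ is justified by relative compactness. Accordingly, in this section $\sigma_c$ means the essential spectrum.

**Proposition C.** *Suppose $(A+V)u=\lambda u$ with $0\ne u\in L^2$, and $\lambda+2\lambda_0\in\sigma_c(A)$. Then, for $j=1,2$, the vector $p\otimes u$ is an eigenfunction of $\mathcal A+\mathcal V_j$ with eigenvalue $\lambda+\lambda_0\in\sigma_c(\mathcal A+\mathcal V_j)$.*

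*Proof.* With $A_1=A+V$ and $A_2=A$, we have the orthogonal sum
$$\mathcal A+\mathcal V_j=P\otimes(A+V+\lambda_0)+Q\otimes(A_j-\lambda_0).$$
The first summand supplies the eigenfunction. The second has $\lambda+\lambda_0$ in its continuous spectrum, provided $\sigma_c(A)\subset\sigma_c(A+V)$.

To see this inclusion, take approximate unit eigenvectors of $A$ and translate them sufficiently far towards infinity. They remain approximate eigenvectors of $A$ and tend weakly to $0$, and their images under $V$ tend to $0$. So they form a Weyl sequence for $A+V$. If $V$ is an unbounded local modification of a quantum graph, choose the vectors from the core of compactly supported functions. ∎

On a combinatorial graph $V$ has finite rank. The proposition then also holds with $\sigma_{\rm ac}$ in place of $\sigma_c$, because finite-rank self-adjoint perturbations preserve $\sigma_{\rm ac}$ [K, Ch. X, §4].

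## 6. Nothing is lost in Shipman's case $n=2$

This section is not needed for the proofs above.

Like [S], we exclude the energies $(\pi\ell)^2$, $\ell\ge1$. At these energies $H_0$ already has eigenfunctions supported on unit squares, and infinite sums of them have unbounded support for a trivial reason. At all other positive energies, the range in Theorem A is optimal and the eigenvalue is created by the defect.

**Proposition D.** *Let $n=2$, $\mu>0$ and $\sin\mu\ne0$. If $\mu^2$ is an eigenvalue of $H_q$, then $|\cos\mu|>3/5$, $q\ne0$, and the eigenvalue is simple.*

*Proof.* The eigenspace splits by parity. Let $u\neq0$ be an eigenfunction of parity $\varepsilon$, with vertex values $f(g,s)=\varepsilon^s\psi(g)$. We have $\psi\in\ell^2(\mathbb Z^2)$, since $u\in\bigoplus_e H^2(e)$.

Off $e_0$ we have $u=J_\mu f/\sin\mu$, and the vertex conditions at $o$ then determine $u$ on $e_0$. So $\psi$ determines $u$ linearly, and $\psi\ne0$. By (4), the Fourier series of $\psi$ satisfies
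$$(2\cos k_1+2\cos k_2-t)\,\hat\psi=c,\qquad t=5\cos\mu-\varepsilon,$$
where $c$ is a constant that vanishes if $q=0$. The multiplier is nonzero almost everywhere, so $c\ne0$, and hence $q\ne0$.

If a Lipschitz function of two variables has a zero, its reciprocal is not square integrable. Hence $|t|>4$, which means $\varepsilon\cos\mu<-3/5$. This fixes $\varepsilon$, and $u$ is then determined by $c$. ∎

Finally, (5) is the same condition on the potential that Shipman obtains. By symmetry,
$$b=\frac{4\mu}{\sin\mu}\big(\varphi(1,0)-\cos\mu\big).$$
Let $R$ be the mean of $(t-2\cos k_1-2\cos k_2)^{-1}$ over $\mathbb T^2$. Step 1 gives
$$(t-2\cos k_1-2\cos k_2)\,\hat\varphi=t-4\varphi(1,0),$$
and $\varphi(0)=1$ then yields $4\varphi(1,0)=t-R^{-1}$. Thus $b=\mu\csc\mu\,(\cos\mu-\varepsilon-R^{-1})$. Substituting this in (5) gives, for $\varepsilon=\mp1$, the two conditions on $\nu$ in [S, §3.2].
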